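\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
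\newcommand{\Lax}{\mathrm{Lax}_{\mathrm{un}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Straightening maps of operads and other Segal objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbitrary functors into an $\infty$-category $C$ are classified by unital lax functors from $C$ to a double $\infty$-category of correspondences. We extend this theorem to Segal objects for any algebraic pattern, internal to any $\infty$-category with enough limits. The classifier is in general virtual, and we give a necessary and sufficient condition for a genuine one to exist. The condition holds for $\infty$-operads, so every map of $\infty$-operads straightens to a unital lax functor into a double $\infty$-operad. It fails for $(\infty,n)$-categories with $n\geq2$, but a genuine classifier exists if only the top-dimensional units are required to be preserved.
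\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A cocartesian fibration over an $\infty$-category $C$ encodes a diagram of $\infty$-categories indexed by $C$. Blom \cite[Theorem A]{Blom} and Heine \cite{Heine} showed that the fibration hypothesis can be dropped if lax diagrams are allowed. There is a double $\infty$-category $\Corr$ of correspondences with a natural equivalence
\begin{equation}\label{eq:Blom}
(\Cat_\infty)_{/C}\simeq\Lax(C,\Corr),
\end{equation}
where the right-hand side consists of the lax functors that preserve units. Blom raises three questions about \eqref{eq:Blom}: whether it is an equivalence of $(\infty,2)$-categories, whether it holds inside an $\infty$-topos, and whether $\Delta$ can be replaced by other categories of shapes.

We treat the three questions together. By a category of shapes we mean the opposite of an algebraic pattern. To speak of unital functors, one specifies a system of \emph{idle} maps along which a lax functor has to be strict (Definition~\ref{def:idle}). Every category of shapes has a largest such system.

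\begin{theoremA}\label{thmA}
Let $\T$ be a category of shapes with a system of idle maps. There is a unital virtual $\T$-category $\U$ with an equivalence
\[\Seg_\T(\mathcal S)_{/C}\simeq\Lax(C,\U)\]
that is natural in the Segal presheaf $C$ and enriched in presheaves on $\T$. The same holds, with a classifier indexed by $\E$, for Segal objects in any $\infty$-category $\E$ that has finite limits and the limits occurring in the Segal condition. For $\T=\Delta$, $\Theta_n$ $(n\leq\infty)$ and $\Omega$, it also holds for complete Segal objects.
\end{theoremA}

For $\Delta$, $\Theta_n$ and $\Omega$, the idle maps are generated by the inert maps and all degeneracies, so ``unital'' means that all identities are preserved. The enrichment upgrades \eqref{eq:Blom} to an equivalence of $(\infty,2)$-categories.

A virtual $\T$-category has cells out of composable configurations, but these configurations need not have composites. The classifier in \eqref{eq:Blom} is better than this. It is \emph{genuine}, that is, a Segal object in $\Cat_\infty$. We show that this persists for operads.

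\begin{theoremA}\label{thmB}
There is a Segal functor $\Corr_\Omega\colon\Omega^\op\to\Cat_\infty$ with an equivalence
\[(\mathrm{Op}_\infty)_{/O}\simeq\Lax(O,\Corr_\Omega)\]
that is natural in the $\infty$-operad $O$. Its restriction to linear trees is $\Corr$.
\end{theoremA}

The lax functor attached to $P\to O$ sends a colour to its fiber. It sends a $k$-ary operation to the pullback of $P$ to the corresponding corolla, which is a correspondence with $k$ inputs and one output. These correspondences compose by two-sided bar constructions.

One might hope that a genuine classifier always exists. This is false, and we determine when it does. Write $\X_T$ for the $\infty$-category of objects over a shape $T$ that are to be classified.

\begin{theoremA}\label{thmC}
\begin{enumerate}[\upshape(1)]
\item Suppose that every map to an elementary shape is idle. A genuine classifier exists if and only if each restriction functor $\X_T\to\lim_E\X_E$ to the cells of $T$ has a fully faithful left adjoint, and the images of these left adjoints are stable under pullback. It is then unique.
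\item Let $\E$ have finite limits. Categories internal to $\E$, and likewise operads internal to $\E$, have a genuine classifier if and only if every simplicial complete Segal object of $\E$ has a colimit and these colimits are universal. In particular, both have one when $\E$ is an $\infty$-topos.
\item For $2\leq n\leq\infty$, functors of $(\infty,n)$-categories have no genuine classifier by unital lax functors. For finite $n$, maps of Segal $\Theta_n$-spaces do have a genuine classifier by lax functors that preserve identity $n$-cells.
\end{enumerate}
\end{theoremA}

\paragraph{\textbf{Overview of the proofs}}
Part~\ref{part1} proves Theorem~\ref{thmA}. The classifier consists of the presheaves over a shape $T$ that are colimits of idle maps and satisfy the Segal condition at idle maps. We check in Section~\ref{sec:corr} that these form a virtual $\T$-category. The straightening equivalence then comes from the adjunction between the identity and source functors of an arrow category (Sections~\ref{sec:first} and~\ref{sec:second}). Section~\ref{sec:examples} verifies the axioms for $\Theta_n$ and $\Omega$, and shows that the main axiom cannot be omitted. Part~\ref{part2} proves Theorems~\ref{thmB} and~\ref{thmC}.

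\paragraph{\textbf{Relation to other work}}
For ordinary categories, \eqref{eq:Blom} is due to B\'enabou \cite{Street}. Blanco--Zeilberger \cite{BZ} give a version for ordinary polycategories. Blom deduces \eqref{eq:Blom} from a universal property of the Morita construction, whose classical form is \cite[Proposition 5.14]{CS}. We do not use that property, but we borrow two ideas. The slice category of idle maps comes from \cite{HauMor,Blom}, and the construction of the straightening functor from a relative right adjoint comes from \cite{Blom}. Blom announces the $(\infty,2)$-categorical statement as future work, and the case of $\Theta_n$ as future work with Loubaton and Ruit.

When only inert maps are idle, Theorem~\ref{thmA} is a variant of the description of Segal objects as monads in spans by Haugseng \cite{HauSpan} and, for sound patterns, Kern \cite{Kern}. Cocartesian fibrations of $\infty$-operads were straightened by Heuts \cite{Heuts}, and the Conduch\'e condition for $\infty$-operads is studied in \cite[\S2.8]{Hinich} and \cite{BLR}. That pullback-stable colimits suffice to compose internal profunctors is well known; see \cite[B2.7]{Elephant} and, for $\infty$-categories, \cite{Ruit,Blom}.

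\paragraph{\textbf{Outlook}}
Two questions remain. Our axioms on idle maps are sufficient for a virtual classifier to exist, but we do not have a necessary and sufficient condition. We also do not prove that the amount of unitality in the last statement of Theorem~\ref{thmC} is the largest that a genuine classifier allows.

\paragraph{\textbf{Conventions}}
Below, ``category'' and ``operad'' mean $\infty$-category and $\infty$-operad. We enlarge the universe when a category has to be regarded as small. We write $\Ps(\T)$ for presheaves of spaces and identify objects with representable presheaves. A map $D\to C$ in $\Ps(\T)$ is also viewed as a presheaf on $\T_{/C}$, whose value at $x\colon T\to C$ is $D(x)=\Map_{/C}(T,D)$. We use freely that colimits of presheaves are universal and satisfy descent \cite[6.1.3.9]{HTT}. Subfunctors of $\Cat$-valued functors are levelwise full, and $\int$ denotes cocartesian unstraightening.

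\part{Straightening maps of Segal objects}\label{part1}

\section{Background on shapes and virtual categories}

\begin{definition}[Shapes]
A \emph{category of shapes} is a small category $\T$ with a class of \emph{elementary} objects and a factorization system, in which each map is an \emph{active} map followed by an \emph{inert} one. Thus $\T^\op$ is an algebraic pattern \cite{CH}. A \emph{cell} of $T$ is an inert map $E\to T$ with $E$ elementary. The cells span a full subcategory $\El(T)\subseteq\T_{/T}$, and the \emph{spine} of $T$ is $\Sp T=\colim_{\El(T)}E\in\Ps(\T)_{/T}$.

A map $D\to C$ is \emph{Segal at} $x\colon T\to C$ if $D(x)\to\Map_{/C}(\Sp T,D)$ is an equivalence. It is a \emph{Segal map} if this holds for all $x$. A presheaf is \emph{Segal} if its map to the point is. If $C$ is Segal, then $D\to C$ is a Segal map exactly when $D$ is Segal.
\end{definition}

\begin{definition}[Idle maps]\label{def:idle}
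Fix a subcategory of $\T$ containing the inert maps, and call its maps \emph{idle}. An object of $\Ps(\T)_{/T}$ is \emph{cellular} if it lies in the closure under colimits of the idle maps with target $T$. We have a \emph{system of idle maps} if the following hold.
\begin{enumerate}[(I1)]
\item The active part of an idle map is idle.
\item If $E\to E'$ is active and idle and $E$ is elementary, then $E'$ is elementary.
\item If $S\to T$ is idle and $T'\to T$ is arbitrary, then $T'\times_TS\to T'$ is cellular.
\end{enumerate}
\end{definition}

By (I1) and (I2), an idle map $E\to T$ with elementary source is an active idle map $E\to E'$ followed by a cell of $T$.

Call $Y\to S$ \emph{\'etale} if, as a presheaf on $\T_{/S}$, it inverts active maps. \'Etale maps are stable under pullback and under products over $S$.

\begin{lemma}\label{lem:etale}
The \'etale presheaves over $S$ are those left Kan extended from the full subcategory of inert maps. In particular, $\Sp S\to S$ is \'etale. Its value at each cell of $S$ is contractible.
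\end{lemma}

\begin{proof}
The inclusion of the inert maps in $\T_{/S}$ has a left adjoint, given by factorization. Left Kan extension of presheaves along the inclusion is precomposition with this left adjoint, so its image consists of the presheaves that invert active maps. The spine is the left Kan extension of the terminal presheaf along the fully faithful functor $\El(S)\to\T_{/S}$.
\end{proof}

\begin{proposition}\label{prop:largest}
It suffices to check \textup{(I3)} for a class of idle maps which, together with the inert maps, generates all idle maps under composition. Every category of shapes has a largest system of idle maps. The product of two systems is a system on the product category.
\end{proposition}

\begin{proof}
Inert maps satisfy (I3) by Lemma~\ref{lem:etale}, and so they form a system. Suppose that the idle maps $S\to S'$ and $S'\to T$ both satisfy (I3). Write $T'\times_TS'$ as a colimit of idle maps $R_\alpha\to T'$. Then $T'\times_TS=\colim R_\alpha\times_{S'}S$. Each term is cellular over $R_\alpha$ and hence over $T'$. This proves the first claim.

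The subcategory generated by all systems therefore satisfies (I3). By moving inert maps past active ones, we see that the active part of any of its maps is a composite of active maps, each belonging to some system. This gives (I1) and (I2).

For the last claim, the external product of presheaves preserves pullbacks, and it preserves colimits in each variable.
\end{proof}

From now on we fix a system of idle maps.

\begin{definition}[Virtual and genuine $\T$-categories]
A \emph{virtual $\T$-category} is a functor $\V\to\T^\op$ with the following properties.
\begin{enumerate}[(V1)]
\item Inert maps have cocartesian lifts.
\item The functor $\V_T\to\lim_{e\colon E\to T}\V_E$, with the limit taken over cells, is an equivalence.
\item For $\phi\colon T\to T'$, $y\in\V_{T'}$ and $z\in\V_T$, the map $\Map_\phi(y,z)\to\lim_e\Map_{\phi e}(y,e^*z)$ is an equivalence.
\end{enumerate}
These are the weak Segal fibrations of \cite[Definition 9.6]{CH}. We call $\V$ \emph{unital} if all idle maps have cocartesian lifts. We call it \emph{genuine} if all maps do, so that $\V$ is the unstraightening of a Segal functor $\T^\op\to\Cat$.
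\end{definition}

\begin{definition}[Unital lax functors]
Let $\V\to\T^\op$ have cocartesian lifts of idle maps, and let $C\in\Ps(\T)$. We write $\Lax(C,\V)$ for the category of functors $(\T_{/C})^\op\to\V$ over $\T^\op$ that send the morphisms over idle maps to cocartesian morphisms. Such a functor is \emph{strict} if it sends all morphisms to cocartesian ones.
\end{definition}

For $\T=\Delta$ this is the definition used in \eqref{eq:Blom}.

\section{The virtual category of correspondences}\label{sec:corr}

Let $\HH_T=\Ps(\T)_{/T}$, which is functorial in $T$ by pullback. Let $\Lambda_T\subseteq\T_{/T}$ be the full subcategory of idle maps. Left Kan extension $L\colon\Ps(\Lambda_T)\to\HH_T$ is fully faithful, and its image is the category $\K_T$ of cellular objects. Hence:
\begin{itemize}
\item every $Y\in\HH_T$ has a coreflection $L(Y|_{\Lambda_T})\to Y$ into $\K_T$, which is an equivalence at idle maps;
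\item a map in $\K_T$ is an equivalence as soon as it is one at idle maps.
\end{itemize}
By (I3), $\K$ is a subfunctor of $\HH$.

\begin{construction}[Correspondences]
Let $\U\subseteq\int\K$ be the full subcategory of cellular maps $Y\to T$ that are Segal at every idle map $S\to T$. This condition only involves $Y|_{\Lambda_T}$, so $\U_T$ is the category of Segal presheaves on $\Lambda_T$. A morphism from $Y\in\U_{T'}$ to $Z\in\U_T$ over $\phi\colon T\to T'$ is a map $\phi^*Y\to Z$ over $T$.
\end{construction}

\begin{lemma}\label{lem:sections}
Let $Y\to Y'$ be a map of \'etale presheaves over $S$ that is an equivalence at every cell of $S$. Let $D\to Y'$ be Segal at every $S'\to Y'$ for which $S'\to S$ is inert. Then $\Map_{/Y'}(Y',D)\to\Map_{/Y'}(Y,D)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $J_Y$ be the category of maps $S'\to Y$ with $S'\to S$ inert. Let $J_Y^{\mathrm{el}}$ be its full subcategory where $S'$ is elementary. Lemma~\ref{lem:etale} gives $Y=\colim_{J_Y}S'$, so $\Map_{/Y'}(Y,D)$ is the limit of $D$ over $J_Y^\op$. The slice of $J_Y^{\mathrm{el}}$ over $S'$ is $\El(S')$. The hypothesis on $D$ therefore says that this diagram is right Kan extended from $(J_Y^{\mathrm{el}})^\op$, and we may take the limit over that subcategory instead. The same applies to $Y'$, and $J^{\mathrm{el}}_Y\to J^{\mathrm{el}}_{Y'}$ is an equivalence.
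\end{proof}

\begin{proposition}\label{prop:virtual}
The functor $\U\to\T^\op$ is a unital virtual $\T$-category.
\end{proposition}

\begin{proof}
Idle maps compose, so pullback along an idle map preserves $\U$. This provides the required cocartesian lifts.

Write $i\colon\Sp T\to T$. For an idle map $S\to T$, the pullback $i^*S$ is \'etale over $S$. It is also contractible at each cell $E\to S$, because $E\to T$ is an active map followed by a cell of $T$, and Lemma~\ref{lem:etale} applies.

\textbf{Step 1. Condition (V3).} By descent, it is enough to show that
\[\Map_{/T}(Y,Z)\to\Map_{/T}(i^*Y,Z)\]
is an equivalence for $Y\in\K_T$ and $Z\in\U_T$. Both sides take colimits in $Y$ to limits, so we may assume that $Y=S$ is idle over $T$. Now apply Lemma~\ref{lem:sections} to $i^*S\to S$ and $D=S\times_TZ$.

\textbf{Step 2. Condition (V2).} Step 1 shows that $\U_T\to\lim\U_E$ is fully faithful. By descent, an object of the limit is a map $Z_0\to\Sp T$ whose pullback to each cell $E$ lies in $\U_E$. If $S'\to\Sp T$ is such that $S'\to T$ is idle, then it factors through some cell $E$, and $S'\to E$ is idle by (I1). So $Z_0$ is Segal at $S'\to\Sp T$.

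Put $Z_1=i_*Z_0$, where $i_*$ is right adjoint to $i^*$, and let $S\to T$ be idle. The Segal comparison map of $Z_1$ at $S$ is
\[\Map_{/\Sp T}(i^*S,Z_0)\to\Map_{/\Sp T}(\Sp S\times_Si^*S,Z_0).\]
This is an equivalence by Lemma~\ref{lem:sections}, applied to $\Sp S\times_Si^*S\to i^*S$. Hence $Z=L(Z_1|_{\Lambda_T})$ lies in $\U_T$.

Now suppose that $S\to T$ is the composite of an idle map $S\to E$ and a cell. The value at $S$ of the counit $i^*Z_1\to Z_0$ is restriction along the resulting section $S\to i^*S$. Lemma~\ref{lem:sections} shows that this is an equivalence too. Over each cell $E$, the composite $i^*Z\to i^*Z_1\to Z_0$ is thus a map of cellular objects that is an equivalence at idle maps. It follows that $i^*Z\simeq Z_0$.
\end{proof}

\section{A first straightening result}\label{sec:first}

We formulate the main step for general subfunctors of $\HH$, since it is needed again in Part~\ref{part2}.

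\begin{proposition}\label{prop:straight}
Let $\F\subseteq\X\subseteq\HH$ be subfunctors. For a presheaf $C$, let $\X_C$ be the category of maps $D\to C$ with $x^*D\in\X_T$ for all $x\colon T\to C$. Assume the following.
\begin{enumerate}[\upshape(a)]
\item Each inclusion $\F_T\subseteq\X_T$ has a right adjoint whose counits are equivalences at idle maps.
\item A map in $\F_T$ that is an equivalence at idle maps is an equivalence.
\item If each $x^*D$ agrees on $\Lambda_T$ with some object of $\X_T$, then $D\in\X_C$.
\end{enumerate}
Then there is an equivalence $\St\colon\X_C\to\Lax(C,\int\F)$, natural in $C$, such that $\St(D)_x$ is the coreflection of $x^*D$.
\end{proposition}

\begin{proof}
Put $\mathcal A=\T_{/C}$. The target projection $\Ar(\mathcal A)\to\mathcal A$ is the cocartesian fibration classified by $x\mapsto\mathcal A_{/x}$. Sections of $\int\HH$ over $\mathcal A^\op$ are therefore presheaves on $\Ar(\mathcal A)$, by the dual of \cite[Proposition 7.3]{GHN}. The presheaf attached to a section $F$ sends $\phi\colon y\to x$ to $F_x(\phi)$.

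Let $s\colon\Ar(\mathcal A)\to\mathcal A$ be the source functor, and let $\delta$ be its left adjoint $x\mapsto\id_x$. We obtain an adjunction $\delta^*\dashv s^*$. Here $s^*D$ is the cocartesian section $x\mapsto x^*D$, and the unit at $\phi\colon y\to x$ is the map
\begin{equation}\label{eq:unit}
F_x(\phi)\to F_y(\id_y).
\end{equation}

The inclusion $\int\F\subseteq\int\X$ preserves cocartesian morphisms and has right adjoints on fibers. By the dual of \cite[7.3.2.6]{HA}, it has a right adjoint $R$ relative to $\T^\op$. Define $\St(D)=R\circ s^*D$. This is natural in $C$, because $s^*$ is the descent equivalence $\Ps(\T)_{/C}\simeq\lim_{\mathcal A^\op}\HH$ and $R$ does not depend on $C$.

If $\phi\colon y\to x$ is idle, then $\phi^*\St(D)_x$ and $\St(D)_y$ both agree with $y^*D$ at idle maps, by (a). Hence $\St(D)$ is unital, by (b). Identities are idle, so $\delta^*\St(D)\to D$ is an equivalence. Therefore
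\[\Map(\St D,\St D')\simeq\Map(\St D,s^*D')\simeq\Map(\delta^*\St D,D')\simeq\Map(D,D'),\]
and $\St$ is fully faithful.

Finally, let $F\in\Lax(C,\int\F)$ and put $D=\delta^*F$. Unitality implies that \eqref{eq:unit} is an equivalence for idle $\phi$. So $D\in\X_C$ by (c), and the unit lifts to a map $F\to\St(D)$. This map is an equivalence at idle maps by (a), and hence an equivalence by (b).
\end{proof}

\section{Fiber conditions and the second straightening result}\label{sec:second}

\begin{definition}[Fiber conditions]
A \emph{fiber condition} $\W$ consists of replete full subcategories $\W_E\subseteq\U_E$, for $E$ elementary, that are stable under pullback along idle maps between elementary objects. Let $\U^\W\subseteq\U$ be spanned by the objects whose pullback to every cell $E$ lies in $\W_E$. Let $\X_C$ be the category of Segal maps $D\to C$ such that $L(x^*D|_{\Lambda_E})\in\W_E$ for all $x\colon E\to C$ with $E$ elementary.
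\end{definition}

\begin{theorem}\label{thm:main}
For every fiber condition, $\U^\W$ is a unital virtual $\T$-category. There is an equivalence $\X_C\simeq\Lax(C,\U^\W)$, natural in $C\in\Ps(\T)$.
\end{theorem}

\begin{proof}
By (I1) and (I2), $\U^\W$ is stable under pullback along idle maps. It is defined by a condition on cells, so it inherits (V2) and (V3) from $\U$.

Proposition~\ref{prop:straight}, applied to $\K\subseteq\HH$, gives $\Ps(\T)_{/C}\simeq\Lax(C,\int\K)$. The object $\St(D)_x$ lies in $\U$ exactly when $D$ is Segal at $x\phi$ for every idle $\phi$. So $\St(D)$ lands in $\U$ exactly when $D\to C$ is a Segal map. By unitality, it then lands in $\U^\W$ exactly when its values at elementary objects lie in $\W$.
\end{proof}

\begin{example}[Completeness]\label{ex:complete}
Suppose that every map to an elementary object is idle. Then $\U_E$ is the category of all Segal maps to $E$. Given a set $W$ of maps $J\to E'$ with elementary targets, let $\W_E$ consist of the Segal maps that are right orthogonal to $W$. A lifting problem against $J\to E'$ takes place over a map $E'\to C$. Hence $\X_C$ consists of the Segal maps right orthogonal to $W$. If $C$ is Segal and $W$-local, then $\X_C$ is the slice over $C$ of the category of $W$-local Segal presheaves.
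\end{example}

\begin{example}[Internal Segal objects]\label{ex:internal}
Let $\E$ have finite limits and limits indexed by each $\El(T)^\op$. Regard $\E$ as a category of shapes in which all objects are elementary and all maps are inert. Segal presheaves on $\T\times\E$ are Segal objects in $\Ps(\E)$, and a genuine $(\T\times\E)$-category is a presheaf of genuine $\T$-categories on $\E$.

Since $\Lambda_{(T,e)}=\Lambda_T\times\E_{/e}$, the category $\U_{(T,e)}$ consists of the Segal functors $\Lambda_T^\op\to\Ps(\E_{/e})$. Let $\W$ be the condition that the values are representable. Then $\U^\W_{(T,e)}$ consists of the Segal functors $\Lambda_T^\op\to\E_{/e}$.

If $C$ is a Segal object in $\E$, then $\X_C=\Seg_\T(\E)_{/C}$. Indeed, a Segal object of $\E$ over $C$ satisfies $\W$ because $\E$ has pullbacks. Conversely, let $D\in\X_C$. Testing $\W$ on the tautological map $(E,C_E)\to C$ shows that $D_E$ is representable for each elementary $E$. The Segal condition then makes every $D_T$ representable.

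Completeness can be imposed as well, by applying Example~\ref{ex:complete} to the external products of the maps in $W$ with the objects of $\E$.
\end{example}

The enrichment is a formal consequence of naturality. Let $\Phi\colon\Ps(\T)^\op\to\Cat$ be any functor, and fix $C$. For $K\in\T$, consider the Segal space with space of objects $\Phi(C)^\simeq$ and mapping spaces
\[\underline{\Map}(F,G)(K)=\Map_{\Phi(C\times K)}(\pi^*F,\pi^*G),\qquad\pi\colon C\times K\to C.\]
As $K$ varies, these form a Segal object in $\Ps(\T)$ with a constant presheaf of objects, that is, a $\Ps(\T)$-enriched category. The construction is functorial in $\Phi$ and $C$.

Taking $\Phi=\Lax(-,\U^\W)$ gives an enrichment that makes no reference to straightening. For $\Delta$, a $2$-morphism between $\alpha,\beta\colon F\to G$ is a morphism of unital lax functors on $C\times[1]$. Its component at $c$ is a square from the unit of $F(c)$ to the unit of $G(c)$, with sides $\alpha_c$ and $\beta_c$.

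\begin{corollary}\label{cor:enriched}
Theorem~\ref{thm:main} is a natural equivalence of $\Ps(\T)$-enriched categories, where $\X_C$ has its usual enrichment $K\mapsto\Map_{/C}(D\times K,D')$.
\end{corollary}

\begin{proof}
Apply the construction to both sides, and use $\Map_{/C\times K}(D\times K,D'\times K)\simeq\Map_{/C}(D\times K,D')$.
\end{proof}

For complete Segal $\Theta_n$-spaces these mapping objects are the $(\infty,n)$-categories $\Fun_{/C}(D,D')$. We thus obtain an equivalence of $(\infty,n+1)$-categories.

\section{Examples of idle maps}\label{sec:examples}

In all our examples, (I3) comes from the usual triangulation of a prism.

\begin{lemma}\label{lem:prism}
Let $\T$ be an ordinary category in which each object has a set of \emph{positions}. Suppose that each position $c$ of $T$ comes with a map $\sigma_c\colon T^c\to T$ and with finite linearly ordered sets $K_c(R)$ of positions of $R$, possibly empty and functorial in $R\in\T_{/T}$. Assume that, naturally in $R$:
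\begin{enumerate}[\upshape(P1)]
\item lifts of $R\to T$ along $\sigma_c$ correspond to monotone maps $K_c(R)\to[1]$;
\item for $R\to T'\to T$ and $j\in K_c(T')$, the ordered set $K_j(R)$ is the preimage of $j$ in $K_c(R)$.
\end{enumerate}
Then $T'\times_TT^c$ is a colimit, over $T'$, of copies of $T'$ and of the maps $\sigma_j$ with $j\in K_c(T')$.
\end{lemma}

\begin{proof}
If $K_c(T')$ is empty, the pullback is $T'$. Otherwise write $K_c(T')=\{j_0<\dots<j_m\}$. For $R\to T'$, the set $K_c(R)$ is the concatenation of the blocks $K_{j_i}(R)$. A monotone map to $[1]$ is a cut, which lies in one of the blocks. Therefore
\[\Hom(K_c(R),[1])=\Hom(K_{j_0}(R),[1])\sqcup_*\dots\sqcup_*\Hom(K_{j_m}(R),[1]),\]
where the constant map $0$ on each block is identified with the constant map $1$ on the next. These are pushouts along injections, hence pushouts of spaces, and they are natural in $R$.
\end{proof}

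\begin{example}[Trees]\label{ex:trees}
Let $\Omega$ be the category of trees \cite{MW}. A map is determined by its effect on edges and sends each vertex to a subtree. Inert maps are embeddings of subtrees, and active maps preserve the root and the set of leaves. The elementary objects are the edge $\eta$ and the corollas. Every map factors as degeneracies, then an isomorphism, then inner and outer faces \cite[\S3]{MW}. Outer faces are inert.

Call a map idle if it sends each vertex to a single vertex or to an edge. Then (I1) and (I2) hold, every map to an elementary object is idle, and the idle maps are generated by inert maps and degeneracies.

The positions are the edges, and $T^c$ is obtained by subdividing $c$ into $c_0\to c_1$. Let $K_c(R)$ be the set of edges of $R$ over $c$. By the factorization above, they form a chain joined by unary vertices, which we order towards the root. Property (P2) is clear. A lift along $\sigma_c$ is a choice of $c_0$ or $c_1$ for each edge in this chain. Any choice is allowed, except that there is no operation from $c_1$ to $c_0$. This is (P1), so (I3) holds by Proposition~\ref{prop:largest}.

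Operads are the Segal presheaves that are local for the map from the walking equivalence to $\eta$ \cite{CM}. The linear trees form the full subcategory $\Delta$, and any tree that maps to a linear tree is linear.
\end{example}

\begin{example}[Globular shapes]\label{ex:theta}
We use the wreath product description of $\Theta_n$ \cite{Berger}, with $\Theta_0=\{[0]\}$ and $\Theta_\infty=\bigcup_n\Theta_n$. An object of $\Theta_n$ is $T=[m](a_1,\dots,a_m)$ with $a_j\in\Theta_{n-1}$. A map $f\colon R=[l](b_1,\dots,b_l)\to T$ consists of $f_0\colon[l]\to[m]$ and maps $f_{ij}\colon b_i\to a_j$ for $f_0(i-1)<j\leq f_0(i)$. The elementary objects are the globes $D_0=[0]$ and $D_{k+1}=[1](D_k)$.

Recursively, $f$ is inert, active or idle if $f_0$ and all $f_{ij}$ are so. Here a map in $\Delta$ is idle if its image is an interval. Induction gives (I1) and (I2), and shows that every map to a globe is idle.

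A position of dimension $0$ is an element $c\in[m]$. For such a position put
\[T^c=[m+1](a_1,\dots,a_c,[0],a_{c+1},\dots,a_m),\qquad K_c(R)=f_0^{-1}(c),\]
and let $\sigma_c$ collapse the new segment. Since $[0]$ is terminal, lifting $f$ amounts to lifting $f_0$, which is (P1).

A position of dimension $k+1<n$ is a pair $c=(j,c')$, with $c'$ a position of dimension $k$ in $a_j$. In this case $T^c$ replaces $a_j$ by $a_j^{c'}$. There is at most one $i$ for which $f_{ij}$ is defined. We put $K_c(R)=\{i\}\times K_{c'}(b_i)$ if there is one, and $K_c(R)=\emptyset$ if not. Lifting $f$ amounts to lifting $f_{ij}$, so (P1) and (P2) follow by induction.

An active idle map is a composite of maps $\sigma_c$. To see this inductively, first reduce the label of each collapsed segment to $[0]$, then collapse those segments, and then treat the remaining $f_{ij}$. Hence (I3) holds.

The $(\infty,n)$-categories are the Segal presheaves that are local for the suspensions of the map from the walking equivalence to $D_0$; see \cite{Rezk}, and \cite{Loubaton} for $n=\infty$. These maps have globes as targets.
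\end{example}

Theorem~\ref{thmA} now follows from Theorem~\ref{thm:main}, Corollary~\ref{cor:enriched} and Examples~\ref{ex:complete}, \ref{ex:internal}, \ref{ex:trees} and~\ref{ex:theta}. For $\T=\Delta$, $\Theta_n$ or $\Omega$, we write $\Corr_\T$ for the classifier of complete Segal presheaves and $\Corr_\T(\E)$ for its internal version.

\begin{example}[Axiom (I3) cannot be omitted]
Let $\T$ be the poset generated by
\[a_i<a<t,\qquad a_i<t_i<t,\qquad b<t_i\qquad(i=1,2),\]
with $a$, $a_1$, $a_2$ and $b$ elementary. The non-identity inert maps are $a\to t$ and $a_i\to t_i$. The non-identity active maps are $a_i\to a$, $t_i\to t$, $b\to t_i$ and $b\to t$. Declare all maps idle except $b\to t_i$ and $b\to t$. Then (I1) and (I2) hold. A Segal presheaf is a commutative square of spaces $D(a)\to D(a_i)\to D(b)$.

Let $\V$ be any unital virtual $\T$-category. An object of $\Lax(t,\V)$ is the same as a morphism $y\to z$ over $b\to t$, since its other values are cocartesian transports of $y$. Likewise, an object of $\Lax(t_1,\V)$ is a morphism over $b\to t_1$. As $\V_t\simeq\V_a$ and $\V_{t_1}\simeq\V_{a_1}$, the functor
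\[\Lax(t,\V)\to\Lax(a,\V)\times_{\Lax(a_1,\V)}\Lax(t_1,\V)\]
is an equivalence. The corresponding functor for Segal maps is not essentially surjective, because there is no square with $D(a_2)=*$ and $D(a)=D(a_1)=D(b)=\emptyset$. So no virtual classifier exists.
\end{example}

\part{Genuine classifiers}\label{part2}

Fix a fiber condition, with associated categories $\X_C$. A \emph{genuine classifier} is a genuine $\T$-category $\V$ with equivalences $\X_C\simeq\Lax(C,\V)$, natural in $C\in\Ps(\T)$. Our proofs of necessity use these equivalences only for representable $C$.

\section{A criterion for existence}

\begin{theorem}[Theorem~\ref{thmC}(1)]\label{thm:criterion}
Suppose that every map to an elementary object is idle. A genuine classifier exists if and only if each restriction functor $\rho_T\colon\X_T\to\lim_{E\to T}\X_E$ has a fully faithful left adjoint, and the essential images $\F_T\subseteq\X_T$ of these left adjoints are stable under pullback along all maps of $\T$. Any genuine classifier is equivalent to $\F$.
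\end{theorem}

\begin{proof}
Let $\V$ be a genuine classifier, and identify $\X_T$ with $\Lax(T,\V)$. The object $\id_T$ is initial in $(\T_{/T})^\op$. By relative left Kan extension \cite[4.3.2.15 and 4.3.2.17]{HTT}, evaluation $\Lax(T,\V)\to\V_T$ therefore has a fully faithful left adjoint, whose image consists of the strict functors. These are stable under precomposition, and they form a subfunctor of $\X$ equivalent to $\V$.

The counit $F'\to F$ of this adjunction is an equivalence at $\id_T$. Both functors are unital, so it is an equivalence at every idle map to $T$. By our hypothesis, every unital lax functor on an elementary object is therefore strict, and $\rho_T$ inverts the counits. On strict functors, $\rho_T$ is the Segal equivalence $\V_T\simeq\lim\V_E$. So $\rho_T$ is the coreflection onto strict functors followed by an equivalence. This proves necessity and uniqueness.

Conversely, suppose that the left adjoints exist and that $\F$ is a subfunctor. Then $\F_E=\X_E$ for elementary $E$, and $\F$ is a Segal functor. A map in $\X_T$ is inverted by $\rho_T$ exactly when it is an equivalence at all idle maps. One direction holds because maps to cells are idle. The other follows from the Segal condition, since for an idle map $S\to T$ each cell of $S$ factors through a cell of $T$. This gives (a) and (b) of Proposition~\ref{prop:straight}. Condition (c) holds because membership in $\X_C$ is defined by conditions on the presheaves $x^*D|_{\Lambda_T}$. Hence $\X_C\simeq\Lax(C,\int\F)$.
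\end{proof}

\section{The double operad of correspondences}\label{sec:operads}

In this section and the next, $\T$ is $\Omega$ or $\Delta$. Every map is a composite of idle maps and inner faces, and cocartesian lifts compose. So to show that a classifier is genuine, we only need cocartesian lifts of inner faces.

Let $\phi\colon T'\to T$ be the inner face contracting an edge $a$. It merges the two vertices adjacent to $a$ into a vertex $v$ of $T'$, with corolla $V$. Let $\psi\colon R\to T'$ be idle. If no vertex of $R$ maps to $v$, then $\phi\psi$ is idle. Otherwise exactly one does, and we identify its corolla with $V$.

In the second case, let $R^k$ be obtained from $R$ by replacing this vertex with the two vertices adjacent to $a$, joined by a chain of $k+1$ edges. This gives a cosimplicial object $R\to R^\bullet\to T$ in which every $R^k\to T$ is idle. Taking $R=V$ defines $V^\bullet$.

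\begin{lemma}[The bar construction]\label{lem:bar}
Let $Y\in\U_T$, and let $\psi\colon R\to T'$ be an idle map that hits $v$.
\begin{enumerate}[\upshape(1)]
\item We have $(\phi^*Y)(\psi)\simeq\colim_{\Delta^\op}Y(R^\bullet)$.
\item We have $Y(R^\bullet)\simeq Y(V^\bullet)\times_QP$. Here $Q$ is the product of the values of $Y$ at the edges of $V$, and $P$ is the limit of $Y$ over the cells of $R$ other than $V$.
\item If the fiber of $Y$ over $a$ is complete, then $Y(V^\bullet)$ is a complete Segal space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Y$ is cellular, $Y(\phi\psi)$ is the colimit of $Y(S)$ over the opposite of the category of factorizations $R\to S\to T$ with $S\to T$ idle. In such a factorization, $V$ maps to a subtree of $S$ with exactly one vertex over each of the two vertices adjacent to $a$. The edges between these two vertices form the nonempty chain $K_a(S)$.

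A map $R^k\to S$ under $R$ and over $T$ is determined by the images of the $k+1$ new edges, and these can be any monotone map $[k]\to K_a(S)$. So $[k]\mapsto R^k$ is left adjoint to $S\mapsto K_a(S)$, and its opposite is cofinal.

(2) This is the Segal condition at $R^k\to T$.

(3) Let $A_\bullet$ be the fiber of $Y$ over $a$. Let $M_k$ be the value of $Y$ on the subtree of $V^k$ formed by the chain and the vertex above it. Define $N_k$ in the same way using the vertex below. The Segal condition gives
\[M_k\simeq M_0\times_{A_0}A_k,\qquad N_k\simeq A_k\times_{A_0}N_0,\qquad Y(V^k)\simeq M_k\times_{A_k}N_k.\]
Thus $M_\bullet$ and $N_\bullet$ are a left and a right fibration over $A_\bullet$. They are therefore complete Segal spaces, and so is their fiber product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $Y\in\U_T$. We claim that $\phi^*Y\in\U_{T'}$. It is cellular by (I3), and it is Segal at the idle maps that miss $v$. For an idle map $\psi$ that hits $v$, Lemma~\ref{lem:bar} and the universality of colimits of spaces give
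\[(\phi^*Y)(\psi)\simeq(\phi^*Y)(V)\times_QP.\]
This is the Segal condition at $\psi$. The fibers of $\phi^*Y$ over edges are fibers of $Y$, so completeness is preserved as well.

Hence $\U$ and $\Corr_\T$ are subfunctors of $\K$, and so are genuine. The straightening equivalence is Theorem~\ref{thm:main}. The restriction of $\Corr_\Omega$ to linear trees is $\Corr_\Delta$, which is equivalent to $\Corr$ by \eqref{eq:Blom} and the uniqueness in Theorem~\ref{thm:criterion}.
\end{proof}

We also obtain an operadic version of the classification of Conduch\'e fibrations in \cite{AF}.

\begin{corollary}
A map of operads $D\to O$ straightens to a strict functor if and only if, for every map $T\to O$ from a tree with two vertices, the map $\colim D(V^\bullet)\to D(V)$ is an equivalence.
\end{corollary}

\begin{proof}
Strictness can be tested on inner faces $\phi\colon T'\to T$, for all $T\to O$. By (V2), it can be tested on the cells of $T'$, and only the cell $V$ imposes a condition. Lemma~\ref{lem:bar}(1) identifies this condition with the one stated.
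\end{proof}

\section{Internal categories and operads}

A colimit cocone with vertex $w$ is \emph{universal} if its pullback along every map $w'\to w$ is a colimit cocone.

\begin{theorem}[Theorem~\ref{thmC}(2)]\label{thm:internal}
Let $\E$ have finite limits and let $\T$ be $\Delta$ or $\Omega$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Complete Segal $\T$-objects in $\E$ have a genuine classifier over $\T\times\E$.
\item The virtual classifier $\Corr_\T(\E)$ is genuine.
\item Every complete Segal object $\Delta^\op\to\E$ has a universal colimit.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (b)$\Rightarrow$(a).

\textbf{(c)$\Rightarrow$(b).} Let $\phi\colon T'\to T$ be an inner face and let $Y\in\Corr_\T(\E)_{(T,e)}$. Lemma~\ref{lem:bar} applies objectwise to functors with values in $\Ps(\E_{/e})$. So each value $(\phi^*Y)(\psi)$ at an idle map is either representable or the colimit in presheaves of $Y(V^\bullet)\times_QP$.

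The complete Segal object $Y(V^\bullet)$ has a universal colimit by (c), and hence so does its base change $Y(R^\bullet)$. Every $(\phi^*Y)(\psi)$ thus has a reflection $Z(\psi)$ into $\E_{/e}$, and these assemble into a map $\phi^*Y\to Z$ of functors on $\Lambda_{T'}^\op$. Universality gives $Z(\psi)\simeq Z(V)\times_QP$ when $\psi$ hits $v$. So $Z$ is Segal. Its fibers over edges are fibers of $Y$, and hence $Z\in\Corr_\T(\E)_{(T',e)}$.

It remains to see that $Y\to Z$ is cocartesian. Call a map in $\Ps(\E_{/e})$ \emph{invisible} if, after pullback along any $e''\to e$, it induces an equivalence on maps into every representable. Invisible maps are closed under colimits. By universality, $\phi^*Y\to Z$ is invisible at idle maps. By cellularity, it is then invisible at all maps to $T'$.

Let $\chi\colon(T'',e'')\to(T',e)$ be a map and let $Z''\in\Corr_\T(\E)_{(T'',e'')}$. Both $\chi^*\phi^*Y$ and $\chi^*Z$ are cellular, so maps from them to $Z''$ can be computed on $\Lambda_{T''}$. There $Z''$ has representable values. Computing the mapping spaces as ends, we find that
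\[\Map(\chi^*Z,Z'')\to\Map(\chi^*\phi^*Y,Z'')\]
is an equivalence, as required.

\textbf{(a)$\Rightarrow$(c).} We apply Theorem~\ref{thm:criterion} to the shape $([2],e)$. An object of $\X_{([2],e)}$ is a Segal functor $X\colon(\Delta_{/[2]})^\op\to\E_{/e}$ with complete fibers. Write the objects of $\Delta_{/[2]}$ as monotone words in $0,1,2$. Call $X$ \emph{special} if $X(0)$, $X(00)$, $X(2)$ and $X(22)$ are terminal and the maps $X(01)\to X(1)\leftarrow X(12)$ are equivalences. This only depends on the restriction $\rho X$ to cells.

A special $X$ is terminal on the words $0\cdots0$ and $2\cdots2$. These form a sieve, so $X$ is determined by its restriction to the category $\Pi$ of the remaining words. Let $q\colon\Pi\to\Delta_+$ extract the possibly empty subword of $1$'s. It has the section $K\mapsto0K2$, and it inverts the natural maps
\[u\to0u2\leftarrow0q(u)2.\]
Hence $q$ is a localization.

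By the Segal condition, a special $X$ inverts every map that $q$ inverts. For words containing a $1$, compare with the inclusion of the subword of $1$'s. For the other words, compare with the degeneracy onto $02$. Conversely, any augmented complete Segal object pulls back along $q$ to a special $X$. So special objects are the same as augmented complete Segal objects of $\E_{/e}$, naturally in $e$. The same argument for words in two letters identifies the special objects in the target of $\rho$ with complete Segal objects, and $\rho$ forgets the augmentation.

The image of a fully faithful left adjoint to $\rho$ consists of the initial objects in the fibers of $\rho$. Thus every complete Segal object has a colimit, and the special objects of $\F_{([2],e)}$ are exactly the colimit cocones. A colimit cocone in $\E$ with vertex $w$ is also one in $\E_{/w}$, so it lies in $\F_{([2],w)}$. Since $\F$ is stable under pullback, this cocone is universal.
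\end{proof}

\begin{example}
Condition (c) holds in any topos $\E$. In that case $e\mapsto\Corr_\T(\E)_{(T,e)}$ takes colimits to limits. Indeed, $e\mapsto\E_{/e}$ does so, and the Segal and completeness conditions involve only finite limits. So $\Corr_\T(\E)$ is a large double category, or double operad, internal to $\E$.

Condition (c) also holds for algebras in spaces over any operad, since their limits and geometric realizations are computed in spaces. Taking commutative monoids straightens every symmetric monoidal functor.
\end{example}

\section{Higher categories}

The next two propositions prove Theorem~\ref{thmC}(3).

\begin{proposition}
Let $2\leq n\leq\infty$, and give $\Theta_n$ the idle maps of Example~\ref{ex:theta}. Then functors of $(\infty,n)$-categories have no genuine classifier.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $\F$ be as in Theorem~\ref{thm:criterion}. Put $T=[2]([2],[0])$ and $T'=[2]([1],[0])$. Let $\phi\colon T'\to T$ be induced by $\{0<2\}\subseteq[2]$.

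Define a poset-enriched $2$-category $X_0$ over $T$ as follows. It has an object $x$ over $0$, objects $a,b,c$ over $1$, and an object $z$ over $2$, ordered by $x<a<b<z$ and $a<c<z$. Put
\[X_0(x,a)=\{1\},\quad X_0(x,b)=\{0<1\},\quad X_0(x,c)=\{1<2\},\quad X_0(x,z)=[2].\]
Every other mapping category is a point or empty, according to the order. Composition and the map to $T$ are given by the inclusions of these posets.

Let $X\to X_0$ be the coreflection into $\F_T$. It is an equivalence over every cell of $T$. So $X$ contains $1$-cells
\[u\colon x\to a,\quad g\colon a\to b,\quad h\colon a\to c,\quad p\colon b\to z,\quad q\colon c\to z,\]
with $pg\simeq qh$. It also contains a $2$-cell $u_0\Rightarrow gu$ over $0\leq1$ and a $2$-cell $hu\Rightarrow u_2$ over $1\leq2$. The composite
\[pu_0\Rightarrow pgu\simeq qhu\Rightarrow qu_2\]
lies over the arrow $0\leq2$ of $T(0,2)$. On the other hand, $X$ has no $2$-cell over the arrow $0\leq2$ of $T(0,1)$, since $X_0$ has none.

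Thus $X'=\phi^*X$ has no $2$-cell over the generating $2$-cell of $T'$, but it has one over the whiskering of that cell. Let $T''\subseteq T'$ be the underlying $1$-category. By the first property, $X'\times_{T'}T''\to X'$ is an equivalence over every cell of $T'$. Since $X'\in\F_{T'}$, this map has a section. Then $X'\to T'$ factors through $T''$, contradicting the second property.
\end{proof}

Now let $n$ be finite. For $n=1$, call a map \emph{top-idle} if it is idle. For $n\geq2$, call a map $f$ in $\Theta_n$ top-idle if $f_0$ is inert and all $f_{ij}$ are top-idle in $\Theta_{n-1}$. These maps satisfy (I1) and (I2) by induction. They are generated by the inert maps and the $\sigma_c$ with $c$ of dimension $n-1$, which are the degeneracies that create identity $n$-cells. Lemma~\ref{lem:prism} gives (I3), because $K_c$ consists of positions of the same dimension as $c$.

\begin{proposition}
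For the system of top-idle maps, $\U$ is a genuine $\Theta_n$-category. It classifies all maps of Segal $\Theta_n$-spaces.
\end{proposition}

\begin{proof}
We show by induction on $n$ that every $Y\in\U_T$ is Segal at every map $f\colon R\to T$. This makes $\U$ a subfunctor of $\K$, and Theorem~\ref{thm:main} gives the second claim. The case $n=1$ was proved in Section~\ref{sec:operads}.

Let $n\geq2$, $T=[m](a_\bullet)$ and $R=[l](b_\bullet)$. The poset $\El(R)$ is obtained by gluing the joins $\{i-1,i\}\star\El(b_i)$ along their objects $i$. By induction, it is weakly contractible.

Let $Y_k$ be the value of $Y$ at the object $k\in[m]$. For points $z_{j-1}\in Y_{j-1}$ and $z_j\in Y_j$, let $Y_{j,z}$ be the presheaf on $\Lambda_{a_j}$ that sends $a'\to a_j$ to the fiber of $Y([1](a'))$ over $(z_{j-1},z_j)$. It satisfies the Segal condition. By induction, $LY_{j,z}$ is then Segal at every map to $a_j$.

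Put $p=f_0(0)$ and $q=f_0(l)$. For $p<j\leq q$, let $f_j$ be the component of $f$ with target $a_j$. The space $Y(f)$ is a colimit over the factorizations $R\to S\to T$ with $S\to T$ top-idle. Those for which the objects of $S$ are exactly $p,\dots,q$ form a coreflective subcategory, so they suffice to compute the colimit. This subcategory is $\prod_j(\Lambda_{a_j})_{f_j/}$. Using the Segal condition at $S$, we obtain a map
\[Y(f)\to Y_p\times\dots\times Y_q\quad\text{whose fiber over $z$ is}\quad\prod_{p<j\leq q}(LY_{j,z})(f_j).\]

This formula shows that $Y(f)$ is the fiber product, over the spaces $Y_{f_0(i)}$, of the values of $Y$ on the segments $[1](b_i)$ of $R$. We may therefore assume $l=1$. Since $\El(b_1)$ is weakly contractible, the Segal limit is the limit of the spaces $Y([1](E))$ over the cells $E$ of $b_1$, and it can be computed fiberwise over $Y_p\times\dots\times Y_q$. On each fiber, the comparison map is the product of the Segal comparison maps of the presheaves $LY_{j,z}$ at $f_j$. These are equivalences.
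\end{proof}

In particular, the $(\infty,n)$-categories over a given one form a full subcategory of the category of lax functors into this genuine classifier that preserve identity $n$-cells.

\end{document}
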